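\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Zonotope Containment via a Damped Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the problem of finding the largest dilate of a zonotope
$Z\subseteq\R^d$ that fits into a convex body given by a membership oracle.
Eisenbrand, Rothvoss, Russo and Skorupinski showed that it has a randomized
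polynomial-time $O(\sqrt{d/\log d})$-approximation algorithm, which is optimal
in the oracle model. We give a short, self-contained proof of their theorem,
with the explicit factor $64\sqrt{d/\log_2 d}$.

\smallskip\noindent
Our algorithm makes $O(\log d)$ steps of a random walk on the coefficients of
the generators. The analysis conditions each step on an event of probability
$1/2$ and then solves two linear inequalities between expectations.
\end{abstract}

\section{Introduction}

Let $W\in\mathbb Q^{d\times n}$ have columns $w_1,\dots,w_n$. The
\emph{zonotope} with these \emph{generators}, and its support function, are
\[
  Z=\{Wx: x\in[-1,1]^n\},
  \qquad
  h_Z(a)=\max_{y\in Z}\ip{a,y}=\sum_{i=1}^n|\ip{a,w_i}|.
\]
Given also a convex body $Q\subseteq\R^d$ with the origin in its interior, the
\emph{zonotope containment problem} asks for
$\max\{\alpha>0:\alpha Z\subseteq Q\}$. Binary search reduces approximating this
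value within $O(s)$ to the following \emph{gap problem}:
\begin{equation}\label{eq:gap}
  \text{find a point of } Z\setminus Q,
  \qquad\text{or correctly report that } Z\subseteq sQ.
\end{equation}
The main theorem of Eisenbrand, Rothvoss, Russo and Skorupinski
\cite[Theorem~2.2]{ERRS} solves \eqref{eq:gap} in randomized polynomial time for
$s=O(\sqrt{d/\log d})$. With polynomially many membership queries this is best
possible, for the cube \cite{KN} and in fact for every full-dimensional zonotope
\cite[Section~3]{ERRS}.

\subsection{Results of This Paper}

We prove the same theorem with a different sampling algorithm and a simpler
analysis. The model is that of \cite{ERRS}: $d\ge3$, the generators span $\R^d$,
and $Q$ is accessed by membership queries. Zero generators are discarded. As
there, we describe the algorithm with exact Gaussian samples;
Remark~\ref{rem:bits} treats finite precision.

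\paragraph{Zonotope Containment.}
Theorem~\ref{thm:main} solves \eqref{eq:gap} for $s=64\sqrt{d/\log_2 d}$, with
error probability $\delta$ and $O(d\log(1/\delta))$ queries. For comparison,
\cite{ERRS} uses $O(d\log^4d\,\log(1/\delta))$ runs of $O(\log\log d)$ queries
each.

The idea is as follows. Fix a functional $a$ with $h_Z(a)=1$. A suitable random
hyperplane assigns signs to the generators so that, conditioned on an event of
probability $1/2$, their signed sum $y$ has expected height
$\ip{a,y}$ of order at least $1/\sqrt d$. We add up $m^2$ such sums, each scaled by
$1/(2m)$. The heights accumulate to order $m/\sqrt d$, whereas the random
fluctuation of each coefficient stays of constant order. To remain inside $Z$,
we shorten a generator as its coefficient approaches $\pm1$. The conditioning
costs a factor $2^{-m^2}$ in probability, so we can afford
$m\approx\sqrt{\log d}$.

\paragraph{What Becomes Simpler.}
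The proof in \cite{ERRS} works through a decreasing sequence of clipping scales
and follows the norm of the functional across successive changes of coordinates.
It needs estimates for clipped shifted Gaussians, a distinction between
small-mean and large-mean states, and a nonlinear recursion that leads to a
contradiction. None of this is needed here. All steps of our walk follow the
same rule, the only Gaussian computation is the probability that a random line
separates two vectors in the plane, and the steps are combined through the two
linear inequalities \eqref{eq:height} and \eqref{eq:loss}. We also prove the weak
form of Lewis position that we use, so no cited result enters the proof.

\subsection{Related Work}

Several ideas come from \cite{ERRS}: the reduction to one unknown functional,
Gaussian directions in Lewis position, shortening and repositioning the
generators, conditioning on alignment with the functional, and charging lost
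support to gained height before a reverse Markov inequality. Signed sums and sums
of successive samples also occur there, in Remark~2.8 and Appendix~A. Our
contribution is to take many small steps and to let the shortening depend only
on the current coefficients, so that the noise of a step costs only the square
of its length.

\paragraph{Lewis Weights and Sparsification.}
Lewis weights originate in \cite{Lewis}, and Cohen and Peng \cite{CP} showed how
to compute them. Lemma~\ref{lem:weights} is a weak, one-sided form of their
result, in the spirit of the overestimates used in \cite{CLMMPS,JLS}. As noted in
\cite{ERRS}, the containment theorem would also follow from an efficient
reduction to $O(d)$ generators. Reis and Rothvoss \cite{RR} proved that such
sparsifiers exist, but their construction takes exponential time.

\paragraph{Random Walks in the Cube.}
Walks on fractional coefficients are a standard tool in discrepancy theory
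\cite{Bansal,LM}. Steps damped near the boundary appear in polarizing random
walks \cite{CHHL} and, with powers of $1-x_i^2$, in sticky Brownian rounding
\cite{ABGNSS}. Our signs come from hyperplane rounding \cite{GW}. Obtaining a
deviation of order $m$ from $m^2$ events of constant probability is a classical
way to bound the tails of Rademacher sums from below \cite{MS}.

\section{Containment of a Zonotope via a Random Walk}

This section constructs a random point of $Z$ that, in any fixed direction $a$,
reaches height $\Omega(\sqrt{\log d/d})\,h_Z(a)$ with probability $\Omega(1/d)$.

\subsection{The Sampling Algorithm}

Let $v_1,\dots,v_n$ span $\R^d$. We call $M$ a \emph{Lewis matrix} for these
vectors if there are weights $c_1,\dots,c_n>0$ with
\begin{equation}\label{eq:lewis}
  M=\sum_{i=1}^n\frac{v_iv_i^\top}{c_i},
  \qquad
  v_i^\top M^{-1}v_i\le c_i^2\ \text{ for all } i,
  \qquad
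  \sum_{i=1}^n c_i\le 8d.
\end{equation}
Lemma~\ref{lem:weights} below computes one deterministically. The algorithm has
a single integer parameter $m$, with $1\le m\le\sqrt d$.

\begin{algorithm}[H]
\caption{One run of the damped walk}\label{alg:walk}
\begin{algorithmic}[1]
  \State $x\gets 0\in\R^n$.
  \For{$k=1,\dots,m^2$}
    \State Compute a Lewis matrix $M$ for the vectors $v_i=(1-x_i^2)\,w_i$.
    \State Draw a fresh $g\sim N(0,M^{-1})$ and set
           $\sigma_i\gets\sign\ip{v_i,g}$ for all $i$.
    \State $x_i\gets x_i+(1-x_i^2)\,\sigma_i/(2m)$ for all $i$.
  \EndFor
  \State \textbf{Return} $Wx$.
\end{algorithmic}
\end{algorithm}

If $|t|<1$, then $|t|+(1-t^2)/2=1-(1-|t|)^2/2<1$. Hence $x$ stays in $(-1,1)^n$.
In particular, the $v_i$ are always nonzero and span $\R^d$, and the output lies
in $Z$.

\begin{proposition}[Single-run guarantee]\label{prop:run}
Let $\theta=m/(32\sqrt d)$. For every nonzero $a\in\R^d$, the output $y$ of
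Algorithm~\ref{alg:walk} satisfies
\[
  \Pr\bigl[\ip{a,y}\ge\theta\,h_Z(a)\bigr]\ \ge\ 2^{-m^2}\theta .
\]
\end{proposition}

The containment theorem follows by separation and repetition.

\begin{theorem}\label{thm:main}
For every $0<\delta<1$, a randomized algorithm that makes
$\lceil128\,d\ln(1/\delta)\rceil$ membership queries, and takes polynomial time
per query, either finds a point of $Z\setminus Q$ or reports that
\[
  Z\subseteq sQ,\qquad\text{where } s=64\sqrt{\frac{d}{\log_2 d}}.
\]
The probability of a false report is at most $\delta$.
\end{theorem}

\begin{proof}
Take $m=\lceil\frac12\sqrt{\log_2d}\,\rceil$. Then
$m^2\le\frac12\log_2d+2\le d$, and we have $\theta\ge1/s$ and
$2^{-m^2}\theta\ge\theta/(4\sqrt d)\ge1/(128d)$. Query the outputs of
$T=\lceil128\,d\ln(1/\delta)\rceil$ independent runs, and report the inclusion if
all of them lie in $Q$.

If $Z\not\subseteq sQ$, separation gives $a\ne0$ with $h_Z(a)/s>h_Q(a)$. By
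Proposition~\ref{prop:run}, each output $y$ satisfies $\ip{a,y}>h_Q(a)$, and so
lies outside $Q$, with probability at least $1/(128d)$. A false report therefore
has probability at most $e^{-T/(128d)}\le\delta$.
\end{proof}

To prove the proposition we follow two quantities: the height of the current
point, and the support in direction $a$ that has been lost by shortening the
generators. The height grows as long as the loss is small, and the loss can
become large only if the height does.

\subsection{Proof of the Single-Run Guarantee}

We first check that Lewis matrices are easy to find.

\begin{lemma}\label{lem:weights}
A Lewis matrix for vectors $v_1,\dots,v_n$ spanning $\R^d$ can be computed in
deterministic polynomial time.
\end{lemma}

\begin{proof}
Write $\ell_i=v_i^\top M^{-1}v_i$, where $M=\sum_iv_iv_i^\top/c_i$ for the current
weights. Start with all $c_i=1$. Then $v_iv_i^\top\preceq M$, so
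$\ell_i\le1=c_i^2$. While $\sum_ic_i>8d$, halve simultaneously all weights with
$\ell_i\le c_i^2/4$. This increases $M$ in the semidefinite order, so no $\ell_i$
increases, and all inequalities $\ell_i\le c_i^2$ are preserved. The weights that
are not halved sum to at most $4\sum_i\ell_i/c_i=4\tr(M^{-1}M)=4d$. Thus each
round removes at least a quarter of the total weight, and there are $O(\log n)$
rounds.
\end{proof}

The second lemma describes one step. Conditioning $g$ on a half-space biases
every sign towards $a$, and recovers an $\Omega(1/\sqrt d)$ fraction of the
support.

\begin{lemma}[Biased signs]\label{lem:signs}
Let $M$ be a Lewis matrix for nonzero vectors $v_1,\dots,v_n$, let
$g\sim N(0,M^{-1})$, and put $\sigma_i=\sign\ip{v_i,g}$. For $a\ne0$, consider the
event $\mathcal E=\{\ip{Ma,g}\ge0\}$, which has probability $1/2$. Then the numbers
$\beta_i=\ip{a,v_i}\,\E[\sigma_i\mid\mathcal E]$ satisfy
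\[
  \beta_i\ge0\ \text{ for all } i,
  \qquad
  \sum_{i=1}^n\beta_i\ge\frac1{5\sqrt d}\sum_{i=1}^n|\ip{a,v_i}|.
\]
\end{lemma}

We deduce the proposition first and prove the lemma afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:run}]
Put $a_i=\ip{a,w_i}$ and scale $a$ so that $h_Z(a)=\sum_i|a_i|=1$. For the
analysis, define the \emph{guided run} as Algorithm~\ref{alg:walk} with each $g$
drawn conditionally on the event $\mathcal E$ for the current $M$. In both runs,
the state is determined by the earlier sign vectors, and in every state
\[
  \Pr[\sigma=\tau]\ge\tfrac12\,\Pr[\sigma=\tau\mid\mathcal E]
  \qquad\text{for all }\tau\in\{\pm1\}^n.
\]
So each sequence of $m^2$ sign vectors is at least $2^{-m^2}$ times as likely in
the true run as in the guided run. It therefore suffices to show that the guided
run reaches height $\theta$ with probability at least $\theta$.

Let $x^{(k)}$ be the state of the guided run after $k$ steps, and define the
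expected height and the expected loss
\[
  \mu_k=\E\sum_{i=1}^n a_i\,x_i^{(k)},
  \qquad
  \nu_k=\E\sum_{i=1}^n|a_i|\,\bigl(x_i^{(k)}\bigr)^2,
  \qquad \mu_0=\nu_0=0.
\]
Fix $x^{(k)}=x$, and write $\E_x$ for the expectation over the next guided step
$\Delta_i=(1-x_i^2)\sigma_i/(2m)$. Lemma~\ref{lem:signs}, applied to
$v_i=(1-x_i^2)w_i$, gives
\[
  a_i\,\E_x\Delta_i=\frac{\beta_i}{2m}\ge0,
  \qquad
  \sum_{i=1}^n a_i\,\E_x\Delta_i
  \ge\frac{1}{10m\sqrt d}\sum_{i=1}^n|a_i|(1-x_i^2).
\]
The first of these, with $|x_i|\le1$ and $|\Delta_i|\le1/(2m)$, also gives
\[
  |a_i|\,\E_x\bigl[(x_i+\Delta_i)^2-x_i^2\bigr]
  =2x_i|a_i|\,\E_x\Delta_i+|a_i|\,\E_x\Delta_i^2
  \le 2a_i\,\E_x\Delta_i+\frac{|a_i|}{4m^2}.
\]
Summing over $i$ and averaging over $x$, we see that $\mu_k$ is nondecreasing and
that
\begin{align}
  \mu_{k+1}-\mu_k&\ \ge\ \frac{1-\nu_k}{10m\sqrt d},\label{eq:height}\\
  \nu_{k+1}-\nu_k&\ \le\ 2(\mu_{k+1}-\mu_k)+\frac1{4m^2}.\label{eq:loss}
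\end{align}

Let $\mu=\mu_{m^2}\ge0$ be the expected height of the output. Summing
\eqref{eq:loss} yields $\nu_k\le2\mu+\frac14$ for all $k\le m^2$. Summing
\eqref{eq:height} and using $m\le\sqrt d$ then yields
\[
  \mu\ \ge\ \frac{m}{10\sqrt d}\Bigl(\frac34-2\mu\Bigr)
     \ \ge\ \frac{3m}{40\sqrt d}-\frac\mu5,
  \qquad\text{so}\qquad
  \mu\ \ge\ \frac{m}{16\sqrt d}=2\theta.
\]
The output $y$ of the guided run lies in $Z$, so $\ip{a,y}\le1$. Hence
$2\theta\le\mu\le\theta+\Pr[\ip{a,y}\ge\theta]$, as required.
\end{proof}

For Lemma~\ref{lem:signs} we use Sheppard's classical formula: centered, jointly
Gaussian variables $\xi,\xi'$ with correlation $\rho$ satisfy
\begin{equation}\label{eq:sheppard}
  \E[\sign\xi\,\sign\xi']=1-\tfrac2\pi\arccos\rho=\tfrac2\pi\arcsin\rho.
\end{equation}
Indeed, after scaling, $\xi$ and $\xi'$ are the inner products of a standard
planar Gaussian with two unit vectors at angle $\arccos\rho$. By rotation
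invariance, their signs differ with probability $(\arccos\rho)/\pi$.

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
The variable $\xi=\ip{Ma,g}$ has variance $a^\top Ma$, the variable $\ip{v_i,g}$
has variance $v_i^\top M^{-1}v_i\le c_i^2$, and their covariance is $\ip{a,v_i}$.
Their correlation $\rho_i$ thus has the sign of $\ip{a,v_i}$, and
$|\rho_i|\ge|\ip{a,v_i}|/(c_i\sqrt{a^\top Ma})$. By the symmetry $g\mapsto-g$ and
\eqref{eq:sheppard}, we have
$\E[\sigma_i\mid\mathcal E]=\E[\sigma_i\sign\xi]=\frac2\pi\arcsin\rho_i$. Since
$|\arcsin\rho_i|\ge|\rho_i|$,
\[
  \beta_i\ \ge\ \frac2\pi\cdot\frac{\ip{a,v_i}^2}{c_i\sqrt{a^\top Ma}}\ \ge\ 0.
\]
Now $\sum_i\ip{a,v_i}^2/c_i=a^\top Ma$, so summing and applying Cauchy--Schwarz
gives
\[
  \sum_{i=1}^n\beta_i
  \ \ge\ \frac2\pi\Bigl(\sum_{i=1}^n\frac{\ip{a,v_i}^2}{c_i}\Bigr)^{1/2}
  \ \ge\ \frac2\pi\cdot\frac{\sum_i|\ip{a,v_i}|}{\sqrt{\sum_ic_i}}
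  \ \ge\ \frac1{5\sqrt d}\sum_{i=1}^n|\ip{a,v_i}|,
\]
where the last step uses $\sum_ic_i\le8d$ and $\pi\sqrt2<5$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Further Remarks}

\begin{remark}[The choice of $m$]
For fixed $0<\varepsilon\le\frac12$, the choice
$m=\lceil\sqrt{(\varepsilon/2)\log_2d}\,\rceil$ gives the factor
$O(\sqrt{d/(\varepsilon\log d)})$ with only
$O(d^{1/2+\varepsilon}\log(1/\delta))$ queries. The exponent $1/2$ comes from the
prefactor $\theta$ in Proposition~\ref{prop:run}. A tail bound without this
prefactor is obtained by a separate argument in \cite[Corollary~2.6]{ERRS}. It is
not needed for the containment theorem, and we do not reprove it.
\end{remark}

\begin{remark}[Finite precision]\label{rem:bits}
Apart from $g$, all quantities in Algorithm~\ref{alg:walk} are rational. The
weights are of the form $2^{-j}$ with $j=O(\log n)$. One step turns a denominator
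$D$ of $x_i$ into $2mD^2$, so $x_i$ has $O(2^{m^2}\log(2m))$ bits, which is
polynomial for the $m$ of Theorem~\ref{thm:main}. The vector $g$ matters only
through the signs of $n$ standard normal variables, namely the normalized
$\ip{v_i,g}$. Evaluating such a variable to additive error $\eta$ changes its sign
with probability at most $\eta$. With $\eta=1/(256\,dnm^2)$, a run still succeeds
with probability at least $1/(256d)$, so twice as many runs suffice. The output
lies exactly in $Z$ whatever signs are used.
\end{remark}

\end{document}
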